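\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[dvipsnames]{xcolor}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{topsep=0ex,itemsep=0ex,parsep=0.4ex}
\usepackage[margin=30mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newcommand{\defn}[1]{\textcolor{Maroon}{\emph{#1}}}
\DeclarePairedDelimiter{\ceil}{\lceil}{\rceil}
\DeclarePairedDelimiter{\floor}{\lfloor}{\rfloor}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\emptyset}{\varnothing}
\newcommand{\itw}{\operatorname{itw}^{*}}
\newcommand{\ipw}{\operatorname{ipw}^{*}}
\newcommand{\CP}{\mathrm{CP}}
\DeclareMathOperator{\cp}{cp}
\DeclareMathOperator{\out}{out}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}

\begin{document}
\title{\bf\Large A Brooks-Type Theorem for Iterated Treewidth}
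\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Take a tree-decomposition of a graph $G$, then a tree-decomposition of each bag, and so on, until every bag is a clique. The least possible number of rounds, denoted by $\itw(G)$, is a version of \defn{iterated treewidth}. Illingworth, Karol, Liu, Micek, Mohar, Norin, Steiner and Wood [2026] showed that $\itw(G)\leq\Delta-1$ for graphs with maximum degree $\Delta\geq3$, and conjectured that $\itw(G)\leq\floor{\Delta/2}+1$, which would be tight. We prove their conjecture for all sufficiently large $\Delta$. In fact, for large $\Delta$ we show that $\itw(G)\leq\ceil{\Delta/2}$ unless some component of $G$ is the $\Delta$-regular graph $K_{2,\dots,2}$. The proof goes through a stability theorem: if $\itw(G)\geq\Delta/2-O(1)$, then $G$ has an induced $K_{2,\dots,2}$ with $\Delta/2-O(1)$ parts. We also show that $\itw(G)\leq(2\Delta+1)/3$ for every $\Delta\geq3$. This gives the conjecture for $\Delta\in\{5,6,8\}$, where $\Delta=5$ was the first open case.
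\end{abstract}

\section{Introduction}
\label{Intro}

\subsection{Iterated Treewidth}

All graphs are finite and simple. To give a \defn{tree-decomposition} of a graph $G$ is to assign a set $B_x\subseteq V(G)$, called a \defn{bag}, to each node $x$ of some tree, so that the ends of each edge of $G$ share a bag, and the nodes whose bags contain any given vertex form a non-empty subtree. Classically one asks for small bags. A more recent line of work allows large bags and asks that they induce simple graphs, for instance graphs with small chromatic number~\cite{Seymour16}, small independence number~\cite{DMS24} or small pathwidth~\cite{HHHW26}.

Illingworth, Karol, Liu, Micek, Mohar, Norin, Steiner and Wood~\cite{ITW} made this requirement recursive. We study their parameter $\itw$, which is the version of \defn{iterated treewidth} in which cliques cost nothing. Put $\itw(G):=0$ if $G$ is complete (possibly with no vertices), and otherwise put
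\[\itw(G):=1+\min_{(B_x)}\;\max_{x}\;\itw(G[B_x]),\]
where $(B_x)$ ranges over the tree-decompositions of $G$ whose bags are proper subsets of $V(G)$. A graph is \defn{chordal} if all its induced cycles are triangles. Chordal graphs are precisely those that can be decomposed into cliques in one round (see \cite[Section~12.3]{Diestel}), so they are the graphs with $\itw(G)\leq1$.

The basic extremal example is the \defn{cocktail party graph} $\CP_k:=K_{2,\dots,2}$, which is the complement of a matching with $k$ edges. Its $k$ non-edges are called its \defn{pairs}. Every graph $G$ satisfies $\itw(G)\leq\chi(G)$ and $\itw(G)\leq|V(G)|/2$, and $\CP_k$ attains both bounds~\cite[Theorem~3.1, Lemma~3.2 and Table~1]{ITW}:
\begin{equation}
\label{CPValue}
\itw(\CP_k)=k.
\end{equation}

\subsection{Graphs with Given Maximum Degree}

How large can $\itw(G)$ be if $G$ has maximum degree $\Delta\geq3$? Brooks' Theorem gives the upper bound $\Delta$. The best previous bound is one less.

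\begin{thm}[{\cite[Theorem~4.4]{ITW}}]
\label{Previous}
If $G$ has maximum degree $\Delta\geq3$, then $\itw(G)\leq\Delta-1$.
\end{thm}

Since $\CP_k$ is $(2k-2)$-regular, \eqref{CPValue} gives graphs with maximum degree at most $\Delta$ and $\itw(G)=\floor{\Delta/2}+1$. Illingworth et al.\ conjectured that this is the truth.

\begin{conj}[{\cite[Conjecture~4.5]{ITW}}]
\label{Conj}
If $G$ has maximum degree at most $\Delta$, then $\itw(G)\leq\floor{\Delta/2}+1$.
\end{conj}

Conjecture~\ref{Conj} was known for $\Delta\leq4$. Our main result proves it for all large $\Delta$, and determines the extremal graphs when $\Delta$ is even. Cocktail party graphs play the part that complete graphs play in Brooks' Theorem.

\begin{thm}
\label{Main}
There is an integer $\Delta_0$ such that for every integer $\Delta\geq\Delta_0$, every graph $G$ with maximum degree at most $\Delta$ satisfies
\[\itw(G)\leq\ceil{\Delta/2},\]
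unless $\Delta$ is even and some component of $G$ is isomorphic to $\CP_{\Delta/2+1}$, in which case $\itw(G)=\Delta/2+1$.
\end{thm}

Theorem~\ref{Main} is proved in Section~\ref{LargeDegree}. Applied with $\max\{\Delta,\Delta_0\}$ in place of $\Delta$, it shows that Conjecture~\ref{Conj} holds for every $\Delta$ up to an absolute additive constant. It also has a consequence for the parameter $\ipw$, which is defined like $\itw$ but with decompositions indexed by paths. Since $\ipw(G)\leq2\itw(G)$ \cite[Lemma~6.1]{ITW}, we get $\ipw(G)\leq\Delta+2$ for $\Delta\geq\Delta_0$, where the previous bound was $\floor{3\Delta/2}$ \cite[Table~1]{ITW}.

The value of $\Delta_0$ given by our proof is very large. For small degrees, a separate and shorter argument in Section~\ref{AnyDegree} improves Theorem~\ref{Previous} for every $\Delta\geq5$.

\begin{thm}
\label{TwoThirds}
For every integer $\Delta\geq3$, every graph $G$ with maximum degree at most $\Delta$ satisfies $\itw(G)\leq\floor{(2\Delta+1)/3}$.
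\end{thm}

This bound equals $\floor{\Delta/2}+1$ for $\Delta\in\{3,4,5,6,8\}$. Thus only finitely many cases of Conjecture~\ref{Conj} are left, namely $\Delta=7$ and $9\leq\Delta<\Delta_0$. We do not settle these.

\subsection{Stability}

Let \defn{$\cp(G)$} be the largest integer $k\geq0$ such that $\CP_k$ is an induced subgraph of $G$. Theorem~\ref{Main} is deduced from the next result, which says that a graph can only come close to the bound in Conjecture~\ref{Conj} by containing almost all of the extremal example.

\begin{thm}
\label{Stability}
For every integer $s\geq0$ there is an integer $a\geq1$ such that for every integer $\Delta$, every graph $G$ with maximum degree at most $\Delta$ and $\cp(G)\leq\Delta/2-a$ satisfies $\itw(G)\leq\Delta/2-s$.
\end{thm}

The closest earlier result that we know of concerns posets. Bir\'o, Hamburger, P\'or and Trotter~\cite{BHPT16} proved that an $n$-element poset with dimension $n/2-O(1)$ contains a standard example of dimension $n/2-O(1)$. In Theorem~\ref{Stability} the number of vertices is unrestricted, and the maximum degree takes its place. One might hope that $a$ can be linear in $s$, in analogy with Reed's bound $\chi\leq\ceil{(1-\epsilon)(\Delta+1)+\epsilon\omega}$ for the chromatic number~\cite{Reed98}. Proposition~\ref{NotLinear} shows that it cannot.

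Theorem~\ref{Stability} is proved in Section~\ref{StabilityProofs}. Using colourings with small monochromatic components, in two rounds we either lower the maximum degree by five or pass to a bag with $O(\Delta)$ vertices. A graph with $O(\Delta)$ vertices is then cut down to a set $W$ with few non-edges. The point is to do this so that the rounds are paid for by the edges leaving $W$, at a rate of more than two edges per round for the average vertex of $W$. Finally, either $W$ is nearly a cocktail party graph, or it needs noticeably fewer than $|W|/2$ rounds.

Here are the upper bounds on $\itw(G)$ for graphs with maximum degree at most $\Delta$.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{cll}
\hline
$\itw(G)\leq$ & Assumption & Reference\\
\hline
$\Delta-1$ & $\Delta\geq3$ & Illingworth et al.~\cite{ITW}\\
$\floor{(2\Delta+1)/3}$ & $\Delta\geq3$ & Theorem~\ref{TwoThirds}\\
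$\Delta/2+O(1)$ & none & Theorem~\ref{Main}\\
$\floor{\Delta/2}+1$ & $\Delta\geq\Delta_0$ & Theorem~\ref{Main}\\
$\Delta/2-s$ & $\cp(G)\leq\Delta/2-a(s)$ & Theorem~\ref{Stability}\\
\hline
\end{tabular}
\end{center}

\section{Basic Decompositions}
\label{Basics}

This section collects the tree-decompositions used in the paper. For $P\subseteq V(G)$, let $N_G[P]$ consist of $P$ and all vertices with a neighbour in $P$. Two sets are \defn{anticomplete} if they are disjoint and no edge joins them. A vertex is \defn{dominant} if it is adjacent to all other vertices. A graph is \defn{$K_{t,t}$-free} if it has no subgraph, induced or not, isomorphic to $K_{t,t}$. Much of the first lemma appears in~\cite{ITW}; we include the short proof.

\begin{lem}
\label{Basic}
Let $G$ be a graph with $n$ vertices.
\begin{enumerate}[(a)]
\item If $H$ is an induced subgraph of $G$, then $\itw(H)\leq\itw(G)$.
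\item If $v$ is dominant, then $\itw(G)=\itw(G-v)$.
\item If $I$ is an independent set, then $\itw(G)\leq\itw(G-I)+1$.
\item If $G[S]$ is chordal and each vertex of $S$ is adjacent to each vertex of $G-S$, then $\itw(G)\leq\itw(G-S)+1$.
\item $\itw(G)\leq n/2$, with equality only if $G$ is a cocktail party graph.
\end{enumerate}
\end{lem}

\begin{proof}
Parts (a) and (b) follow by induction on $n$: intersect every bag with $V(H)$ for (a), and add $v$ to every bag for (b). For (c), use a star with central bag $V(G)\setminus I$ and a leaf bag $N_G[v]$ for each $v\in I$. Here $v$ is dominant in its bag and $N_G(v)$ avoids $I$, so (a) and (b) apply. For (d), decompose $G[S]$ into cliques, add $V(G)\setminus S$ to every bag, and apply (b).

For (e), let $M$ be a maximal matching in the complement of $G$. The uncovered vertices form a clique of $G$, so $\itw(G)\leq|M|\leq n/2$ by (c). Suppose that equality holds, so $M$ is perfect. Any further edge of the complement joins two edges of $M$. The four ends of these two edges do not induce a 4-cycle in $G$, so they induce a chordal graph. Then $\itw(G)\leq(|M|-2)+1$ by (c), a contradiction.
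\end{proof}

A \defn{reduction} of $G$ is an induced subgraph $H$ with $\itw(G)\leq\itw(H)+1$. By the definition of $\itw$, every tree-decomposition of $G$ has a bag that induces a reduction. So to bound $\itw(G)$ it suffices to follow a single sequence of reductions.

\begin{lem}
\label{Star}
Let $P_1,\dots,P_m$ be pairwise anticomplete sets in a graph $G$, with union $X$. Then $G-X$ or one of the graphs $G[N_G[P_i]]$ is a reduction of $G$.
\end{lem}

\begin{proof}
Use a star with central bag $V(G)\setminus X$ and leaf bags $N_G[P_1],\dots,N_G[P_m]$.
\end{proof}

\begin{lem}
\label{TwoLevel}
Let $X$ be a non-empty set of vertices in a graph $G$, let $Y:=V(G)\setminus X$, and let $I\subseteq X$ be independent. Then $G[Y\cup(V(C)\setminus I)]$ is a reduction of $G$ for some component $C$ of $G[X]$.
\end{lem}

\begin{proof}
Start with a root bag $Y$. Give it a child $B_C:=Y\cup(V(C)\setminus I)$ for each component $C$ of $G[X]$, and give $B_C$ a child $N_G[v]$ for each $v\in V(C)\cap I$. Since $N_G(v)\subseteq B_C$, this is a tree-decomposition of $G$. By Lemma~\ref{Basic}(a) and (b), the largest value of $\itw$ on a bag is attained by some $B_C$.
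\end{proof}

\begin{lem}
\label{Biclique}
Let $F$ be the complement of a graph $G$.
\begin{enumerate}[(a)]
\item If $F$ contains $K_{t,t}$, then $G-Z$ is a reduction of $G$ for some set $Z$ of $t$ vertices.
\item If $F$ contains $K_{2,2}$, then $G-Z$ is a reduction of $G$ for some set $Z$ of three vertices.
\end{enumerate}
\end{lem}

\begin{proof}
The sides $P$ and $Q$ of a complete bipartite subgraph of $F$ are anticomplete in $G$. For (a), use the two bags $V(G)\setminus P$ and $V(G)\setminus Q$. For (b), apply Lemma~\ref{TwoLevel} with $X:=P\cup Q$, where $I$ has one vertex in $P$ and one in $Q$. The resulting reduction omits at least three vertices, and by Lemma~\ref{Basic}(a) any three of them may be taken as $Z$.
\end{proof}

\section{Arbitrary Maximum Degree}
\label{AnyDegree}

This section proves Theorem~\ref{TwoThirds}. We use an extremal choice of vertex set that goes back to Lov\'asz~\cite{Lovasz66} and Favaron~\cite{Favaron85}. Let $\theta$ assign a positive integer to each vertex of $G$. Say $X\subseteq V(G)$ is \defn{$\theta$-optimal} if it maximises
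\[\phi(X):=\sum_{x\in X}\theta(x)-|E(G[X])|,\]
and subject to this, $|X|$ is minimum. Removing or adding one vertex shows that
\begin{equation}
\label{Optimal}
|N_G(x)\cap X|\leq\theta(x)-1\ \text{ for }x\in X,\qquad
|N_G(y)\cap X|\geq\theta(y)\ \text{ for }y\notin X.
\end{equation}
For a non-complete graph $G$, let \defn{$\sigma(G)$} be the maximum of $\deg_G(x)+\deg_G(y)$ over all distinct non-adjacent vertices $x$ and $y$.

\begin{lem}
\label{DropThree}
Every graph $G$ with $\itw(G)\geq2$ has a non-complete reduction $H$ with $\sigma(H)\leq\sigma(G)-3$.
\end{lem}

\begin{proof}
Let $X$ be $\theta$-optimal for $\theta\equiv2$, and let $Y:=V(G)\setminus X$. By \eqref{Optimal}, $X$ is non-empty and the components of $G[X]$ have at most two vertices. Apply Lemma~\ref{TwoLevel}, where $I$ has one vertex in each component. We obtain a reduction $H$ that is either $G[Y]$, or $G[Y\cup\{u\}]$ for some $u\in X$ with exactly one neighbour in $X$. It is not complete since $\itw(G)\geq2$. If $H=G[Y]$, then every vertex has lost at least two neighbours, and we are done.

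In the other case, let $T$ be the set of neighbours of $u$ in $Y$ that have exactly two neighbours in $X$. If distinct $y,y'\in T$ are non-adjacent, then replacing $u$ by $y$ and $y'$ changes $\phi(X)$ by $-1+1+1>0$, which is impossible. So $T\cup\{u\}$ is a clique. In passing from $G$ to $H$, each vertex of this clique loses at least one neighbour, and each other vertex of $H$ loses at least two. A non-edge has at most one end in the clique, and the result follows.
\end{proof}

\begin{lem}
\label{Seven}
If $G$ is non-complete and $\sigma(G)\leq7$, then $\itw(G)\leq2$.
\end{lem}

\begin{proof}
The set $K$ of vertices with degree at least 4 is a clique. Let $\theta(v):=\max\{2,\deg_G(v)-1\}$. Among the $\theta$-optimal sets, choose $X$ with $|X\cap K|$ minimum, and let $Y:=V(G)\setminus X$. By \eqref{Optimal}, $G[Y]$ has maximum degree at most 1. Moreover, if $y\in Y$ has a neighbour in $Y$, then $\deg_G(y)\geq3$ and $y$ has exactly $\theta(y)$ neighbours in $X$.

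Let $Z$ be the set of vertices with degree at least 2 in $G[X]$. By \eqref{Optimal}, $Z\subseteq K$. So at most one component of $G[X]$ meets $Z$, and its vertices outside $Z$ are pairwise non-adjacent. All other components have at most two vertices. By Lemma~\ref{TwoLevel}, $G$ has a reduction $G[Y\cup Z']$ where $Z'\subseteq X$, and $Z'=Z$ or $|Z'|\leq1$. It suffices to show that this graph is chordal.

Suppose that it has an induced cycle of length at least 4. Since $Z'$ is a clique and $G[Y]$ has no 3-vertex path, the cycle has the form $(z,y,y',z')$ with $z,z'\in Z$ and $y,y'\in Y$. Now $\deg_G(y')\geq3$ and $y'z\notin E(G)$, so $\deg_G(z)=4$. Hence $\theta(z)=3$ and $z$ has exactly two neighbours in $X$. Replacing $z$ by $y$ therefore changes neither $\phi(X)$ nor $|X|$. But $y\notin K$ since $yz'\notin E(G)$, which contradicts the minimality of $|X\cap K|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TwoThirds}]
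For every integer $j\geq3$, if $\itw(G)\geq j$ then $\sigma(G)\geq3j-1$. Indeed, Lemma~\ref{Seven} is the case $j=3$, and Lemma~\ref{DropThree} is the induction step. Since $\sigma(G)\leq2\Delta$, we have $\itw(G)\leq\max\{2,(2\Delta+1)/3\}=(2\Delta+1)/3$.
\end{proof}

\section{Stability Proofs}
\label{StabilityProofs}

This section proves Theorem~\ref{Stability}. We treat graphs with a sparse complement first, then graphs with $O(\Delta)$ vertices, and then all graphs.

\subsection{Graphs with a Sparse Complement}

Two results from extremal graph theory are needed. The first is a form of the K\H{o}v\'ari--S\'os--Tur\'an Theorem.

\begin{lem}[\cite{KST54}]
\label{KST}
If $t\geq2$ and $F$ is a $K_{t,t}$-free graph with $n$ vertices, then for every $A\subseteq V(F)$,
\[\sum_{v\in A}\deg_F(v)\leq tn+2|A|\,n^{1-1/t}.\]
In particular, a $K_{2,2}$-free graph with $n$ vertices has at most $2n^{3/2}$ edges.
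\end{lem}

\begin{proof}
Write the sum as $Dn$, so that $D$ is the average of $|N_F(w)\cap A|$ over $w\in V(F)$. We may assume that $D\geq t$. Each $t$-subset of $A$ has fewer than $t$ common neighbours, so $n\binom Dt\leq t\binom{|A|}t$ by convexity. Thus $n(D-t)^t\leq t|A|^t\leq(2|A|)^t$.
\end{proof}

The second is due to Ajtai, Erd\H{o}s, Koml\'os and Szemer\'edi, who showed that the factor $\mu$ below can have order $\log\log d$.

\begin{thm}[\cite{AEKS81}]
\label{AEKS}
For all $r$ and $\mu$ there exists $d_0>0$ such that for every $d\geq d_0$, every $n$-vertex graph with no $r$-clique and average degree at most $d$ has an independent set of size at least $\mu n/d$.
\end{thm}

\begin{lem}
\label{SparseComplement}
For all integers $t\geq2$ and $s\geq0$ there is an integer $N$ with the following property. Let $H$ be a graph with $n\geq1$ vertices whose complement $F$ is $K_{t,t}$-free and has average degree $d$. Then
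\[\itw(H)\leq\tfrac12(n-d)-s\qquad\text{or}\qquad 2\cp(H)\geq n-N.\]
\end{lem}

\begin{proof}
By taking $N\geq48^t$, we may assume that $n\geq48^t$. Let $\lambda:=n-2\itw(H)$. The first outcome says that $\lambda\geq d+2s$.

Apply Lemma~\ref{Biclique}(b) for as long as possible, say $j$ times. This gives a set $Z$ of $3j$ vertices such that $F':=F-Z$ is $K_{2,2}$-free and $H':=H-Z$ satisfies $\itw(H)\leq\itw(H')+j$. With $\lambda':=|V(H')|-2\itw(H')\geq0$, we have $j+\lambda'\leq\lambda$.

Let $M$ be a maximal matching in $F'$, and let $U$ be the set of vertices of $F'$ that it leaves uncovered. Then $U$ is a clique of $H'$, so $\itw(H')\leq|M|$ by Lemma~\ref{Basic}(c). Hence $|U|\leq\lambda'$ and $|Z\cup U|\leq3\lambda$.

A \defn{quad} is the set of ends of two edges of $M$ that are joined by an edge of $F'$. A quad spans at least three edges of $F'$, so it induces a chordal subgraph of $H'$. Take a maximal family of pairwise disjoint quads. Say it has $\nu$ members, with union $Q$. By maximality, $F-(Z\cup U\cup Q)$ is 1-regular, implying
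\begin{equation}
\label{CPLarge}
2\cp(H)\geq n-3\lambda-4\nu.
\end{equation}

We now bound $\nu$ in terms of $\lambda$. Let $J$ be the graph on the chosen quads, where two quads are adjacent if an edge of $F'$ joins them. Consider an independent set of $\alpha$ quads in $J$. Use Lemma~\ref{Basic}(c) to delete the vertices of $U$ one by one, and the ends of each of the $|M|-2\alpha$ edges of $M$ outside these quads. Then delete the quads one by one using Lemma~\ref{Basic}(d). This shows that $\itw(H')\leq|U|+|M|-\alpha$. So $\lambda'\geq2\alpha-|U|$, and thus $\alpha\leq\lambda'\leq\lambda$.

By Lemma~\ref{KST}, any $r$ quads span at most $2(4r)^{3/2}=16r^{3/2}$ edges of $F'$. So $J$ has average degree at most $32\sqrt\nu$, and $J$ has no clique of size 1100. Apply Theorem~\ref{AEKS} with $r=1100$ and $\mu=32^2$. If $32\sqrt\nu\geq d_0$, then $J$ has an independent set of size at least $32\sqrt\nu$. In any case,
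\begin{equation}
\label{FewQuads}
32\sqrt\nu\leq\lambda+d_0,
\end{equation}
where $d_0$ is an absolute constant.

Each edge of $F$ has an end in $Z\cup U$, or is an edge of $F'$ with an end in $Q$, or belongs to $M$. Applying Lemma~\ref{KST} to both $F$ and $F'$,
\[\tfrac12dn\leq\big(tn+6\lambda n^{1-1/t}\big)+\big(2n+8\nu\sqrt n\big)+\tfrac12n.\]
Since $n\geq48^t$ and $n\geq4\nu$, it follows from \eqref{FewQuads} that
\[d\leq2t+5+\tfrac14\lambda+8\sqrt\nu\leq\tfrac12\lambda+c,\qquad\text{where }c:=2t+5+d_0.\]
If $\lambda\geq2c+4s$, then $\lambda\geq d+2s$ and the first outcome holds. Otherwise $\lambda$ is bounded by a function of $t$ and $s$, and by \eqref{FewQuads} so is $\nu$. Then \eqref{CPLarge} gives the second outcome for a suitable $N$.
\end{proof}

\subsection{Graphs with Few Vertices}

The following special case of Theorem~\ref{Stability} is the main step in its proof.

\begin{lem}
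\label{Small}
For all integers $L\geq1$ and $s\geq0$ there is an integer $a\geq1$ such that for every integer $\Delta$, every graph $G$ with maximum degree at most $\Delta$, at most $L\Delta$ vertices, and $\cp(G)\leq\Delta/2-a$ satisfies $\itw(G)\leq\Delta/2-s$.
\end{lem}

\begin{proof}
Let $\eta:=1/(4000L)$ and $\epsilon:=\eta/10$ and $t:=20L/\epsilon$. Let $N$ be given by Lemma~\ref{SparseComplement} for $t$ and $s+3$. Choose $a\geq10(N+s+3)$. Since $\Delta\geq2a$, by increasing $a$ we may assume that $\Delta$ is large in terms of $L$ and $s$. We construct a sequence of reductions in two phases.

\medskip
\textbf{First phase.} Let $H$ be an induced subgraph of $G$. For a set $P$ of three vertices of $H$, let $C_H(P)$ be the set of their common neighbours in $H$. Say $P$ is \defn{focused} in $H$ if $|C_H(P)|\geq(1-\eta)\Delta$. In this case
\begin{equation}
\label{Fringe}
|N_H[P]\setminus C_H(P)|\leq3+3\eta\Delta\leq4\eta\Delta
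\qquad\text{and}\qquad
|N_H[P]|\leq(1+4\eta)\Delta.
\end{equation}

If $H$ has a focused triple, then a \defn{step} from $H$ is made as follows. Let $P_1$ be a focused triple with $|N_H[P_1]|$ minimum. Given $P_1,\dots,P_i$ with union $X_i$, choose a focused triple $P_{i+1}$ such that
\begin{equation}
\label{Extend}
P_{i+1}\cap N_H[X_i]=\emptyset\qquad\text{and}\qquad|C_H(P_{i+1})\setminus N_H[X_i]|\geq\Delta/10,
\end{equation}
and continue until there is no such triple. This produces pairwise anticomplete triples $P_1,\dots,P_m$. Each adds at least $\Delta/10$ vertices to $N_H[X_i]$, so $m\leq10L$. By Lemma~\ref{Star}, we can pass to a reduction of $H$ that is either $H-X_m$ (a \defn{central} step) or $H[N_H[P_i]]$ for some $i$ (a step of \defn{type} $i$).

Starting from $G$, make steps until the current graph has no focused triple, or a step of type 1 has been made, or $\ceil{\epsilon\Delta}$ central steps have been made. Let $G'$ be the resulting graph, and let $r$ be the number of central steps. After any non-central step, at most $(1+4\eta)\Delta$ vertices remain by \eqref{Fringe}. Since $5\eta<1/10$, every later step has $m=1$. So there are at most two non-central steps.

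\medskip
\textbf{Second phase.} Starting from $G'$, apply Lemma~\ref{Biclique}(a) for as long as possible, say $r'$ times. We arrive at a set $W$ such that the complement $F$ of $G[W]$ is $K_{t,t}$-free, where
\begin{equation}
\label{SecondPhase}
r'=\frac{|V(G')|-|W|}{t}\leq\frac{L\Delta}{t}=\frac{\epsilon\Delta}{20}.
\end{equation}
Together the two phases give
\begin{equation}
\label{Total}
\itw(G)\leq r+r'+2+\itw(G[W]).
\end{equation}
If $|W|\leq(1-\eta/2)\Delta$, then by Lemma~\ref{Basic}(e),
\[\itw(G)\leq2\epsilon\Delta+3+\tfrac12\Delta-\tfrac14\eta\Delta=\tfrac12\Delta-\tfrac1{20}\eta\Delta+3\leq\tfrac12\Delta-s.\]
So assume from now on that $|W|>(1-\eta/2)\Delta$.

\medskip
\textbf{Counting the steps.} Let $d$ be the average degree of $F$, and let $\beta$ be the average of $|N_G(w)\setminus W|$ over $w\in W$. Averaging the degrees in $G$ of the vertices of $W$ gives
\begin{equation}
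\label{Average}
|W|-1-d+\beta\leq\Delta.
\end{equation}
Say $w\in W$ is \defn{typical} if $\deg_F(w)\leq\eta\Delta/7$. By Lemma~\ref{KST}, $d\leq t+2(L\Delta)^{1-1/t}\leq\eta\Delta/700$. So all but at most $|W|/100$ vertices of $W$ are typical. The common neighbourhood of three typical vertices omits at most $3+3\eta\Delta/7\leq\eta\Delta/2$ vertices of $W$. Every graph in the first phase contains $W$, so every triple of typical vertices is focused in every such graph.

We claim that $r\leq2\beta/5$. Consider a central step from $H$ to $H-X_m$, and let $W_0:=W\setminus N_H[X_m]$. Suppose that $|W_0|\geq0.11|W|$. Then $W_0$ contains a triple of typical vertices, and this triple has at least $|W_0|-\eta\Delta/2\geq\Delta/10$ common neighbours in $W_0$. So it could have been chosen as $P_{m+1}$ in \eqref{Extend}, a contradiction. Thus $|W_0|<0.11|W|$. By \eqref{Fringe}, at most $10L\cdot4\eta\Delta=\Delta/100\leq0.02|W|$ vertices of $N_H[X_m]$ lie in none of the sets $C_H(P_i)$. Hence at least $\frac56|W|$ vertices of $W$ lie in some $C_H(P_i)$, and there are at least $\frac52|W|$ edges between $W$ and $X_m$. The sets deleted in the central steps are disjoint from each other and from $W$. Therefore $\beta|W|\geq\frac52r|W|$, as claimed.

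Next we claim that $r'\leq\beta/20$. The first phase did not stop for lack of a focused triple. If it stopped because $r=\ceil{\epsilon\Delta}$, then $r'\leq r/20\leq\beta/20$ by \eqref{SecondPhase}. Otherwise it ended with a step of type 1, from some graph $H$. At least half of the vertices of $W$ have at most $2\beta$ neighbours outside $W$, so there is a triple $T$ of typical vertices with this property. By the choice of $P_1$,
\[|V(G')|=|N_H[P_1]|\leq|N_H[T]|\leq|W|+6\beta.\]
So $r'\leq6\beta/t\leq\beta/20$ by \eqref{SecondPhase}, as claimed. Now \eqref{Total} becomes
\begin{equation}
\label{Paid}
\itw(G)\leq\tfrac9{20}\beta+2+\itw(G[W]).
\end{equation}

\medskip
\textbf{The final graph.} Apply Lemma~\ref{SparseComplement} to $G[W]$. If $\itw(G[W])\leq\frac12(|W|-d)-s-3$, then by \eqref{Paid} and \eqref{Average},
\[\itw(G)\leq\tfrac12(\beta+|W|-d)-s-1\leq\tfrac12\Delta-s.\]
Otherwise, $F$ has an induced matching that covers all but at most $N$ vertices. Then $d\leq2N+1$, so $\beta\leq\Delta-|W|+2N+2$ by \eqref{Average}. Also $|W|\leq2\cp(G)+N\leq\Delta-2a+N$. By \eqref{Paid} and Lemma~\ref{Basic}(e),
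\begin{align*}
\itw(G)&\leq\tfrac9{20}(\Delta-|W|+2N+2)+2+\tfrac12|W|\\
&\leq\tfrac12\Delta-\tfrac1{20}(\Delta-|W|)+\tfrac9{10}N+3\\
&\leq\tfrac12\Delta-\tfrac1{10}a+N+3\;\leq\;\tfrac12\Delta-s.\qedhere
\end{align*}
\end{proof}

\subsection{Graphs with Many Vertices}

To remove the restriction on the number of vertices, we use the following theorem of Haxell, Szab\'o and Tardos. It was first proved with 57 in place of 6 by Alon, Ding, Oporowski and Vertigan~\cite{ADOV03}, and any constant would do here.

\begin{thm}[\cite{HST03}]
\label{HST}
The vertices of every graph with maximum degree at most 4 can be partitioned into two sets, each inducing a graph whose components have at most 6 vertices.
\end{thm}

\begin{lem}
\label{DropFive}
For every integer $D\geq5$, every graph $G$ with maximum degree at most $D$ has an induced subgraph $H$ with $\itw(G)\leq\itw(H)+2$, such that $H$ has maximum degree at most $D-5$ or has at most $12D$ vertices.
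\end{lem}

\begin{proof}
Let $X$ be $\theta$-optimal for $\theta\equiv5$. By \eqref{Optimal}, $G[X]$ has maximum degree at most 4, and $G-X$ has maximum degree at most $D-5$. Let $X_1,X_2$ be the partition of $X$ given by Theorem~\ref{HST}. Apply Lemma~\ref{Star} in $G$ to the components of $G[X_1]$. If the resulting reduction is $G-X_1$, then apply Lemma~\ref{Star} in $G-X_1$ to the components of $G[X_2]$. We end with $G-X$, or with a graph on at most $6(D+1)\leq12D$ vertices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Stability}]
Write $f(s)$ for the integer $a$ given by Lemma~\ref{Small} with $L=12$. Let
\[b:=f(0)+3,\qquad i_0:=2(s+b+2),\qquad a:=\max\{3i_0,\,f(s+2i_0+2)\}.\]
Let $G$ have maximum degree at most $\Delta$, with $\cp(G)\leq\Delta/2-a$. Apply Lemma~\ref{DropFive} with $D=\Delta,\Delta-5,\Delta-10,\dots$ until the second outcome occurs or $D\leq4$. This gives an integer $i\geq0$ and an induced subgraph $H$ with maximum degree at most $D:=\Delta-5i\geq0$, such that
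\begin{equation}
\label{ToSmall}
\itw(G)\leq\itw(H)+2i+2,
\end{equation}
and $|V(H)|\leq12D$ or $D\leq4$.

In both cases $\itw(H)\leq D/2+b$. For $D\leq4$ this follows from Theorem~\ref{TwoThirds}. Otherwise it follows from Lemma~\ref{Small} with $s=0$ and degree bound $D+2b$, since $\cp(H)\leq D/2+1\leq(D+2b)/2-f(0)$. So \eqref{ToSmall} gives $\itw(G)\leq\Delta/2-i/2+b+2$, and we are done if $i\geq i_0$.

Now suppose that $i<i_0$. Since $\Delta\geq2a\geq6i_0$, we have $D>i_0>4$, and thus $|V(H)|\leq12\Delta$. Since $\cp(H)\leq\Delta/2-a$, Lemma~\ref{Small} gives $\itw(H)\leq\Delta/2-s-2i_0-2$. By \eqref{ToSmall}, $\itw(G)\leq\Delta/2-s$.
\end{proof}

\subsection{Lower Bound}

The next result shows that $\itw(G)$ can be $(\frac12-o(1))\Delta$ even when every clique has size $o(\Delta)$. Since $\cp(G)$ is at most the clique number $\omega(G)$, it follows that Theorem~\ref{Stability} does not hold with $a\in O(s)$. The proof iterates an argument of Joret and Wood~\cite{JW12}.

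\begin{prop}
\label{NotLinear}
For every $\epsilon>0$ and infinitely many integers $\Delta$, there is a graph $G$ with maximum degree at most $\Delta$ such that $\omega(G)\leq\epsilon\Delta$ and $\itw(G)\geq(1-\epsilon)\Delta/2$.
\end{prop}

\begin{proof}
We first show by induction on $n$ that $\itw(G)\geq(n-\omega(G))/2$ for every $n$-vertex graph $G$ whose complement has girth at least 5. This is clear if $G$ is complete. Otherwise, consider a tree-decomposition attaining $\itw(G)$. The complement has no 4-cycle, so any two edges of $G$ share an end or are joined by an edge. For each edge, the bags meeting it form a subtree, and these subtrees pairwise intersect. By the Helly property, one bag $B$ meets every edge. The complement has no triangle, so $|B|\geq n-2$. By induction, $\itw(G)\geq1+(n-2-\omega(G))/2$, as required.

Erd\H{o}s~\cite{Erdos59} proved that there are arbitrarily large graphs with girth at least 5 in which no independent set contains more than an $\epsilon$-fraction of the vertices. Let $G$ be the complement of such a graph, and let $\Delta:=|V(G)|$.
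\end{proof}

\section{Large Maximum Degree}
\label{LargeDegree}

This section proves Theorem~\ref{Main}. By Theorem~\ref{Stability}, only very large cocktail party graphs stand in the way. We destroy all of them in a single round, by deleting a bounded number of vertices from each. The deleted vertices must be chosen so that the bags around them are also one round closer to being cliques.

Throughout the section, $a\geq1$ is the integer given by Theorem~\ref{Stability} for $s=1$, and $k$ is an integer that is sufficiently large in terms of $a$. Fix a graph $G$ with maximum degree at most $2k$ that has no component isomorphic to $\CP_{k+1}$. A \defn{party} is a set $C\subseteq V(G)$ that induces a cocktail party graph with more than $k-a$ pairs. If $C$ has $k+1-j$ pairs, then $G[C]$ is $(2k-2j)$-regular, so each vertex of $C$ has at most $2j$ neighbours outside $C$. If $j=0$ then $G[C]$ is a component of $G$, which is excluded. Thus $1\leq j\leq a$.

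\begin{lem}
\label{Party}
Every party $C$ contains a set $R$ of $64a^3$ vertices such that for every $P\subseteq R$ with $|P|=4a$ and every $x\in P$,
\[\itw\big(G[N_G[P]\setminus\{x\}]\big)\leq k-1.\]
\end{lem}

\begin{proof}
Say $C$ has $k+1-j$ pairs $\{x_h,y_h\}$. For $v\in C$, let $\out(v):=N_G(v)\setminus C$. Associate with the $h$-th pair the set $(\out(x_h)\times\{1\})\cup(\out(y_h)\times\{2\})$, which has at most $4a$ elements. By the Sunflower Lemma of Erd\H{o}s and Rado~\cite{ER60}, any sufficiently long list of sets of size at most $4a$ (with repetitions allowed) has $64a^3+4a$ members whose pairwise intersections are all the same. Take such a subfamily, and write the common intersection as $(A\times\{1\})\cup(B\times\{2\})$. Then $|A|,|B|\leq2j$. Within the subfamily, each vertex not in $A$ lies in at most one set $\out(x_h)$, and each vertex not in $B$ lies in at most one set $\out(y_h)$.

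Discard the at most $4a$ pairs for which $\out(x_h)$ meets $B\setminus A$ or $\out(y_h)$ meets $A\setminus B$. Call $64a^3$ of the remaining pairs \defn{good}. Then:
\begin{enumerate}[(i)]
\item $\out(x_h)\cap(A\cup B)=A$ and $\out(y_h)\cap(A\cup B)=B$ for each good pair $\{x_h,y_h\}$;
\item each vertex outside $C\cup A\cup B$ has neighbours in at most two good pairs.
\end{enumerate}
Let $R$ consist of the vertices $x_h$ in good pairs.

Consider $P\subseteq R$ with $|P|=4a$, and $x\in P$. Relabel so that $x=x_1$ and the pairs numbered 1, 2 and 3 are good. Let $S:=N_G[P]\setminus(C\cup A)$. Then $|S|\leq8a^2$, and $S$ avoids $B$ by (i). Since $64a^3\geq|S|+5$, by (ii) we can greedily assign distinct good pairs to the vertices of $S$, other than pairs 1, 2 and 3, so that no vertex of $S$ has a neighbour in its own pair. Each vertex of $S$ forms an independent set with its pair. Delete these $|S|$ independent sets from $G[(C\setminus\{x_1\})\cup A\cup S]$, and call the resulting graph $H$. Let $\ell:=k-|S|$. By Lemma~\ref{Basic}(a) and (c), it suffices to show that $\itw(H)\leq\ell-1$. Note that $V(H)\subseteq C\cup A$ and
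\[|V(H)|=2\ell+1-(2j-|A|)\leq2\ell+1.\]
In each of the following cases we use (i) and Lemma~\ref{Basic}(b), (c) and (e).

\textbf{Case 1.} $A\subseteq B$: Then $y_1$ is dominant in $H$, and $H-y_1$ has at most $2\ell$ vertices. So $\itw(H)\leq\ell-1$ unless $|A|=2j$ and $H-y_1$ is isomorphic to $\CP_\ell$. In that event $\out(v)=A$ for each $v\in P$, so $S=\emptyset$ and $\ell=k$. Both $x_1$ and $y_1$ are adjacent to every vertex of $H-y_1$. Hence $C\cup A$ is a party with $k+1$ pairs, which is impossible.

\textbf{Case 2.} $A\setminus B=\{u\}$: Delete the independent set $\{u,y_2\}$. Now $x_2$ and $y_1$ are dominant, and deleting them leaves at most $2\ell-3$ vertices. So $\itw(H)\leq1+(\ell-2)$.

\textbf{Case 3.} There are distinct $u,u'\in A\setminus B$: Delete the independent sets $\{u,y_2\}$ and $\{u',y_3\}$. Now $x_2$ and $x_3$ are dominant, and deleting them leaves at most $2\ell-5$ vertices. So $\itw(H)\leq2+(\ell-3)$.
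\end{proof}

Haxell's theorem on independent transversals lets us apply Lemma~\ref{Party} to many parties at once.

\begin{thm}[\cite{Haxell01}]
\label{Haxell}
If the vertices of a graph with maximum degree at most $D\geq1$ are partitioned into classes of size at least $2D$, then some independent set has a vertex in every class.
\end{thm}

\begin{lem}
\label{Exact}
$\itw(G)\leq k$.
\end{lem}

\begin{proof}
Let $C_1,\dots,C_m$ be a maximal (possibly empty) family of pairwise disjoint parties. For each $i$, split the set $R\subseteq C_i$ given by Lemma~\ref{Party} into $16a^2$ blocks of size $4a$. Join two blocks from different parties if $G$ has an edge between them. This graph on the blocks has maximum degree at most $4a\cdot2a=8a^2$. By Theorem~\ref{Haxell}, there are pairwise anticomplete blocks $P_1\subseteq C_1,\dots,P_m\subseteq C_m$. Let $X$ be their union.

Suppose that some party $C$ avoids $X$. By maximality, $C$ shares a vertex $v$ with some $C_i$. Now $v$ has at most $2a$ neighbours outside $C_i$, and only one other vertex of $C$ is non-adjacent to $v$. So $|C\setminus C_i|\leq2a+1$, and
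\[|C|\leq|C_i\setminus P_i|+2a+1\leq2k-2a+1.\]
This is impossible, since $C$ has more than $k-a$ pairs. Hence $\cp(G-X)\leq k-a$, and $\itw(G-X)\leq k-1$ by Theorem~\ref{Stability} with $\Delta=2k$.

Choose $v_i\in P_i$ for each $i$. Take a root bag $V(G)\setminus X$, give it a child $B_i:=N_G[P_i]\setminus\{v_i\}$ for each $i$, and give $B_i$ a child $N_G[v_i]$. This is a tree-decomposition of $G$, since the sets $P_i$ are pairwise anticomplete and $N_G(v_i)\subseteq B_i$. By Lemma~\ref{Basic}(a) and (b) and Lemma~\ref{Party},
\[\itw(G[N_G[v_i]])\leq\itw(G[B_i])\leq k-1.\]
Thus every bag induces a graph with $\itw$ at most $k-1$, implying $\itw(G)\leq k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
Let $G$ have maximum degree at most $\Delta$, where $\Delta$ is large. By Lemma~\ref{Exact} with $k:=\ceil{\Delta/2}$, we have $\itw(G)\leq k$ unless some component of $G$ is isomorphic to $\CP_{k+1}$. Such a component is $2k$-regular, so it forces $\Delta=2k$. In this case $\itw(G)\geq k+1$ by \eqref{CPValue} and Lemma~\ref{Basic}(a), while $\itw(G)\leq k+1$ by Lemma~\ref{Exact} with $k+1$ in place of $k$.
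\end{proof}

The cases $\Delta=7$ and $9\leq\Delta<\Delta_0$ of Conjecture~\ref{Conj} remain open. Section~\ref{AnyDegree} points to a stronger statement that may be better suited to induction. Does every non-complete graph $G$ satisfy $\itw(G)\leq\sigma(G)/4+1$? This holds when $\sigma(G)\leq3$, since $G$ is then chordal, and when $4\leq\sigma(G)\leq7$ by Lemma~\ref{Seven}. Cocktail party graphs would attain equality.

\end{document}
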